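\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Odd}{Odd}

\begin{document}

\title{Reducible boundary representations of simple random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

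\begin{abstract}
We show that the irreducibility conjecture of Bader and Muchnik fails for simple random walks. If $H$ is a finitely generated group of at least quintic growth and $N$ is large, then the quasi-regular representation on the Poisson boundary of the switch-walk-switch walk on $(\bZ/2\bZ)^N\wr H$ is induced from the abelian group of lamp configurations, and has no irreducible subrepresentation. With other generating sets, we reach the same conclusion over every transient base group, and in particular for metabelian lamplighter groups over $\bZ^3$. The proofs locate the starting point of the walk from a random character drawn from the spectral measure of the lamps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim of the paper}
Let $\Gamma$ be a countable group and let $\mu$ be a probability measure whose support generates $\Gamma$ as a semigroup. The Poisson boundary $(B,\nu)$ of $(\Gamma,\mu)$ carries the unitary \emph{boundary representation}
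\[
(\pi(g)\psi)(b)=\Big(\frac{dg\nu}{d\nu}(b)\Big)^{1/2}\psi(g^{-1}b),\quad\textrm{for $g\in\Gamma$ and $\psi\in L^2(B,\nu)$}.
\]
Bader and Muchnik \cite{BM} conjectured that $\pi$ is always irreducible. Irreducibility theorems for boundary representations are known for free groups \cite{FP}, for lattices in semisimple Lie groups \cite{CS}, and in negative curvature \cite{BM,BoMa,Gar}. In particular, the conjecture holds for finitely supported symmetric measures on hyperbolic groups; see \cite{Bou}, as well as the unpublished work of Muchnik reported in \cite{Gar}.

In full generality the conjecture is false. Bj\"orklund, Hartman and Oppelmayer \cite{BHO2} found finitely supported counterexamples on solvable Baumslag--Solitar groups and on lamplighter groups over $\bZ$. Their walks have a non-zero drift, and their boundaries are local fields with the Haar measure class. The drift cannot be dispensed with, since finitely supported symmetric walks on these groups have trivial boundary. To the best of our knowledge, the conjecture has remained open for finitely supported symmetric measures, and already for \emph{simple random walks}, where $\mu$ is uniform on a finite symmetric generating set.

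We shall settle this case in the negative. The counterexamples include lamplighter walks over $\bZ^d$ of the kind by which Kaimanovich and Vershik \cite{KV} showed that a symmetric walk on an amenable group can have a non-trivial boundary.

\subsection{Lamplighter groups and diffusely induced representations}
Let $H$ be a finitely generated group with identity $o$, and let $L$ be a finite abelian group. We set
\[
A=\bigoplus_H L\qand\Gamma=L\wr H=A\rtimes H,
\]
where $(a,h)(a',h')=(a+ha',hh')$ and $(ha)(x)=a(h^{-1}x)$. The configuration with value $w$ at $x$ and zero elsewhere is denoted by $w\delta_x$. The group $H$ acts on the compact dual group $\widehat A$, and every unitary representation of $A$ is described by a projection-valued measure on $\widehat A$, its \emph{spectral measure}.

\begin{definition}[Diffusely induced representation]
A unitary representation of $\Gamma$ is \emph{diffusely induced} if it is equivalent to $\Ind_A^\Gamma\pi_0$, where the spectral measure of $\pi_0$ has no atoms and is carried by a Borel set whose $H$-translates are pairwise disjoint.
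\end{definition}

A diffusely induced representation has no irreducible subrepresentation; see Lemma \ref{lem:noirr} below.

\subsection{The standard generating sets}
Let $S_o\subset H\setminus\{o\}$ be a finite symmetric generating set, and let $V(r)$ be the size of a ball of radius $r$ in the word metric. The \emph{switch-walk-switch} generating set of $L\wr H$ is
\begin{equation}\label{eq:sws}
S=\{(w\delta_o+w'\delta_t,\,t)\,:\,w,w'\in L,\ t\in S_o\}.
\end{equation}
Our first theorem is proved in Section \ref{sec:sws}.

\begin{theorem}\label{thm:sws}
Suppose that $V(r)\geq cr^5$ for some $c>0$ and all $r$. There exists $m_o=m_o(H,S_o)$ with the following property. If $L$ is a finite abelian group with a subgroup $Z$ such that
\[
|Z|\geq m_o\qand |L/Z|\geq m_o,
\]
then the boundary representation of the simple random walk on $L\wr H$ with generating set \eqref{eq:sws} is diffusely induced.
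\end{theorem}

\begin{remark}
The theorem applies to $\bZ^d$ for $d\geq5$ and to all groups of super-polynomial growth, with arbitrary $S_o$. One may take $L=\bZ/2^N\bZ$ or $L=(\bZ/2\bZ)^N$ for any large $N$. The size of $L$ matters in the proof, and we make no claim about $L=\bZ/2\bZ$.
\end{remark}

\subsection{Base groups of polynomial growth}
The remaining transient base groups can be treated if we are free to choose the generating set. This is done in Section \ref{sec:poly}.

\begin{theorem}\label{thm:poly}
Suppose that $H$ has polynomial growth of degree at least three. Then, for some $N$, there is a simple random walk on $(\bZ/2\bZ)^N\wr H$ whose boundary representation is diffusely induced.
\end{theorem}

A finitely generated group either has polynomial growth of degree at most four or satisfies $V(r)\geq cr^5$ (see \cite{VSC,Woe}). If the degree is at most two, then every simple random walk on $L\wr H$ has a recurrent projection to $H$, and hence a trivial Poisson boundary \cite{KV}. The two theorems thus combine as follows.

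\begin{corollary}
For a finitely generated group $H$, the following are equivalent.
\begin{enumerate}
\item[(i)] $H$ has no finite index subgroup isomorphic to $\{0\}$, $\bZ$ or $\bZ^2$.
\item[(ii)] For some finite abelian $L$, some simple random walk on $L\wr H$ has a reducible boundary representation.
\item[(iii)] For some finite abelian $L$, some simple random walk on $L\wr H$ has a boundary representation without irreducible subrepresentations.
\end{enumerate}
\end{corollary}

\subsection{Locating the origin}\label{subsec:locate}
Both theorems are deduced from one criterion. Let $W$ be a finite abelian group with a subgroup $Z$, let $I$ be a finite set, and let $L=W^I$. Then $A=\bigoplus_\Sigma W$, where $\Sigma=H\times I$. For $s\in\Sigma$ and $\chi\in\widehat A$, we set
\[
Z_s=\{z\delta_s:z\in Z\}\qand U(\chi)=\{s\in\Sigma:\chi\textrm{ is trivial on }Z_s\}.
\]
Note that $U(h\chi)=hU(\chi)$ for $h\in H$. Given a unit vector $\psi\in L^2(B,\nu)$, let $\sigma_\psi$ be the probability measure on $\widehat A$ with Fourier transform $a\mapsto\langle\pi(a)\psi,\psi\rangle$.

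\begin{definition}[Locator]
A \emph{locator} is a family of closed sets $\cC_k(x)\subset2^\Sigma$, indexed by $x\in H$ and integers $k\geq3$, such that
\begin{itemize}
\item $\cC_k(hx)=h\,\cC_k(x)$ for all $h,x\in H$ and all $k$,
\item for every $k$, each $U\subset\Sigma$ belongs to $\cC_k(x)$ for only finitely many $x$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:crit}
Suppose that $V(r)\geq cr^3$, and consider a simple random walk on $L\wr H$. Assume that there is a locator such that
\[
\sigma_\psi\Big(\Big\{\chi:U(\chi)\in\bigcup_k\cC_k(o)\Big\}\Big)=1
\]
for a dense set of unit vectors $\psi$. Then $\pi$ is diffusely induced.
\end{theorem}

The reason to expect a locator is the following. A visited lamp is uniformly distributed and an unvisited lamp is deterministic, and the Fourier transform exchanges these two behaviours. So $U(\chi)$ should look like the range of the walk on $H$, corrupted by sparse noise. This is not automatic, because $\nu$ is a mixture over trajectories, whereas $\sigma_\psi$ involves square roots of densities. Proposition \ref{prop:noise} supplies the required comparison.

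It then remains to find the beginning of a trajectory from a noisy picture of its range. The related problem of detecting a trajectory in noise is studied in \cite{BP}. For Theorem \ref{thm:sws} we use a robust form of the cut times of high-dimensional walks (cf.\ \cite{Law}). For Theorem \ref{thm:poly} we make the lamps record a flow modulo two. Its source is found by a Peierls argument of the type used for the toric code \cite{DKLP}, combined with the tree embeddings of R\'ath \cite{Rat}. We do not need the identification of the Poisson boundary, for which see \cite{Ers,LP}.

\section{Preliminaries}

\subsection{Random walks on the base group}\label{subsec:base}
We write $\dist$ for the word metric on $H$, and $|x|=\dist(o,x)$. Consider a symmetric, finitely supported and generating random walk on $H$, with transition probabilities $p_m$ and Green function $G=\sum_mp_m$. We use two known estimates. By the theorem of Varopoulos \cite{VSC}, if $V(r)\geq cr^d$, then
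\begin{equation}\label{eq:var}
p_m(x,y)\leq Cm^{-d/2},\quad\textrm{for all $m\geq1$ and $x,y\in H$}.
\end{equation}
For $d\geq3$, since the steps are bounded, this gives
\begin{equation}\label{eq:green}
G(x,y)\leq C(1+\dist(x,y))^{-1/2}.
\end{equation}
By a theorem of Lyons, Peres, Sun and Zheng \cite{LPSZ}, if the walk is transient, then
\begin{equation}\label{eq:occ}
\sum_{|x|\leq r}G(o,x)\leq Cr^{5/2},\quad\textrm{for all $r\geq1$}.
\end{equation}

\subsection{Poisson boundaries and limit configurations}\label{subsec:bnd}
Let $(X_n)$ be a simple random walk on $\Gamma=L\wr H$, started at the identity, and assume that $V(r)\geq cr^3$. We write $\bP$ and $\bE$ for its law and expectation, and call its projection to $H$ the \emph{base walk}.

We need the following standard facts about $(B,\nu)$; see \cite{KV}. The walk has a boundary point $b\in B$ with law $\nu$. For every $n$ we have $b=X_nb_n$ almost surely, where $b_n$ is the boundary point of $(X_n^{-1}X_{n+m})_{m\geq0}$. The Poisson transform, which sends $\phi\in L^\infty(B,\nu)$ to the function $g\mapsto\int\phi\,dg\nu$, is injective.

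Since the base walk is transient, every lamp changes finitely often. The limit configuration defines a measurable map $\Phi:B\to W^\Sigma$ with
\[
\Phi((a,h)b)=a+h\Phi(b).
\]
We write $\Phi_s$ for its coordinate at $s$. By \eqref{eq:green},
\begin{equation}\label{eq:rare}
\nu(\Phi_s\neq0)\to0\quad\textrm{as $s\to\infty$ in $\Sigma$}.
\end{equation}
Finally, we set
\[
B_s=\{b\in B:\Phi_s(b)\notin Z\}\qand O(b)=\{s\in\Sigma:b\in B_s\}.
\]

\subsection{A coupling of lamps and characters}\label{subsec:coupling}
The orthogonal projection onto the $Z_s$-invariant vectors is
\[
P_s=\frac1{|Z|}\sum_{z\in Z}\pi(z\delta_s).
\]
Each $B_s$ is invariant under all the groups $Z_{s'}$. Hence the projections $P_s$ and the operators of multiplication by $1_{B_s}$ all commute. A unit vector $\psi$ therefore defines a probability measure $\bP_\psi$ on pairs $(O,U)$ of subsets of $\Sigma$, where $1_{B_s}$ corresponds to the event $\{s\in O\}$ and $P_s$ to the event $\{s\in U\}$. The law of $U$ is the image of $\sigma_\psi$ under $\chi\mapsto U(\chi)$. The law of $O$ is the image of $|\psi|^2\nu$ under $b\mapsto O(b)$.

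We extend $\bP_\psi$ by sampling a trajectory of the walk from its conditional $\bP$-law given $O$. The law of this trajectory is absolutely continuous with respect to $\bP$. Thus \emph{every $\bP$-almost sure property of the trajectory and of $O$ also holds $\bP_\psi$-almost surely.}

Our examples will satisfy the following two conditions.
\begin{enumerate}
\item[(I)] For every $s\in\Sigma$, the restriction of $\nu$ to $B_s$ is $Z_s$-invariant.
\item[(II)] There are a subgroup $W_o<W$ of order at most two and a set $R\subset\Sigma$, depending measurably on the trajectory, such that $\Phi_s\in W_o$ for all $s\notin R$.
\end{enumerate}
The next proposition is proved in Section \ref{sec:noise}.

\begin{proposition}\label{prop:noise}
Assume {\rm(I)} and {\rm(II)}. There is a set of bounded functions $\psi$, dense in the unit sphere of $L^2(B,\nu)$, for which the following hold.
\begin{enumerate}
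\item[(i)] The set $O\setminus U$ is $\bP_\psi$-almost surely finite.
\item[(ii)] For every finite $J\subset\Sigma$ and every Borel set $\mathcal E\subset2^\Sigma$,
\[
\bP_\psi(O\in\mathcal E,\ J\subset U\setminus O)\leq\|\psi\|_\infty^2\,2^{|J|}\,\bE\Big[1_{\mathcal E}(O)\prod_{s\in J}\Big(\frac2{|Z|}+1_{R\setminus O}(s)\Big)\Big].
\]
\end{enumerate}
\end{proposition}

\section{Proof of Theorem \ref{thm:crit}}

Let $Q$ be the spectral measure of the restriction of $\pi$ to $A$. It satisfies $\pi(h)Q(Y)\pi(h)^{-1}=Q(hY)$ for $h\in H$ and Borel sets $Y\subset\widehat A$.

\begin{lemma}\label{lem:free}
The measure $Q$ has no atoms, and it is carried by the characters whose stabilizer in $H$ is trivial.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:crit} assuming Lemma \ref{lem:free}]
Let $Y$ be the set of characters $\chi$ with trivial stabilizer such that $U(\chi)\in\cC_k(x)$ for some $k$ and $x$. It is an $H$-invariant Borel set, and $Q(Y)=1$ by the hypothesis and the lemma. For $\chi\in Y$, take the least such $k$ and set
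\[
F(\chi)=\{x^{-1}\chi\,:\,U(\chi)\in\cC_k(x)\}.
\]
This is a non-empty finite subset of the orbit of $\chi$, and it only depends on the orbit. Fix a Borel linear order on $\widehat A$, and let $Y_0=\{\chi\in Y:\chi=\min F(\chi)\}$. Then $Y_0$ is Borel and its translates $hY_0$, $h\in H$, partition $Y$. Hence
\[
L^2(B,\nu)=\bigoplus_{h\in H}\pi(h)\,Q(Y_0)L^2(B,\nu).
\]
This says that $\pi$ is induced from the representation of $A$ on the range of $Q(Y_0)$, as in Mackey's imprimitivity theorem \cite{Mac}. The spectral measure of that representation is the restriction of $Q$ to $Y_0$, which has no atoms.
\end{proof}

\subsection{Proof of Lemma \ref{lem:free}}
Let $a\in A$ and suppose that $a(s)\neq0$. Then $a\nu(\Phi_s=0)\leq\nu(\Phi_s\neq0)$. The Cauchy--Schwarz inequality on $\{\Phi_s=0\}$ and on its complement gives
\[
\langle\pi(a)1,1\rangle\leq2\,\nu(\Phi_s\neq0)^{1/2}.
\]
By \eqref{eq:rare}, we get $\langle\pi(a)1,1\rangle\to0$ as $a\to\infty$ in $A$. For bounded $\psi$ and $\psi'$ we have $|\langle\pi(a)\psi,\psi'\rangle|\leq\|\psi\|_\infty\|\psi'\|_\infty\langle\pi(a)1,1\rangle$, whence $\pi(a)\to0$ weakly. So no infinite subgroup of $A$ has a common eigenvector, and in particular $Q$ has no atoms. If $h\neq o$, then the characters fixed by $h$ are trivial on the infinite subgroup $\{a-ha:a\in A\}$, so they form a $Q$-null set. \qed

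\subsection{Absence of irreducible subrepresentations}

\begin{lemma}\label{lem:noirr}
A diffusely induced representation has no irreducible subrepresentation.
\end{lemma}

\begin{proof}
The spectral measure $Q$ of its restriction to $A$ has no atoms, and is carried by the disjoint translates of a Borel set $Y_0$. Let $\psi$ be a unit vector in a closed invariant subspace. The image of $\langle Q(\cdot)\psi,\psi\rangle$ under the countable-to-one map $HY_0\to Y_0$ has no atoms. Hence there is an $H$-invariant Borel set $Y'$ with $0<\|Q(Y')\psi\|<1$. The projection $Q(Y')$ commutes with $\Gamma$. It belongs to the von Neumann algebra generated by $A$, so it preserves the subspace, and it is not a scalar there.
\end{proof}

\section{Proof of Proposition \ref{prop:noise}}\label{sec:noise}

\subsection{Proof of (i)}
Call a measurable function on $B$ \emph{tame} if its restriction to $B_s$ is $Z_s$-invariant for all but finitely many $s$. The tame functions form a vector space.

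Let $g=(a,h)\in\Gamma$, and suppose that $a(s)=0$. Then $gB_{h^{-1}s}=B_s$ and $gZ_{h^{-1}s}g^{-1}=Z_s$. By (I), the restrictions of both $g\nu$ and $\nu$ to $B_s$ are $Z_s$-invariant. Thus $dg\nu/d\nu$ is tame.

These derivatives span a dense subspace of $L^1(B,\nu)$, by the Hahn--Banach argument in \cite[Section 3]{BHO1}: a bounded function which annihilates all of them has zero Poisson transform. So every bounded real function $\phi$ is an $L^1$-limit of real tame functions. Truncation at $\pm\|\phi\|_\infty$ preserves tameness and yields convergence in $L^2$. Hence the bounded tame unit vectors are dense in the unit sphere.

Let $\psi$ be such a vector. By (I), the group $Z_s$ acts on $L^2(B_s,\nu)$ by composition. Thus, for all but finitely many $s$,
\[
\bP_\psi(s\in O\setminus U)=\|(1-P_s)1_{B_s}\psi\|_2^2=0.
\]

\subsection{Proof of (ii)}
Set $P_J=\prod_{s\in J}P_s$ and $C=\{b:O(b)\in\mathcal E,\ O(b)\cap J=\emptyset\}$. Since $P_J$ preserves positivity, the probability in (ii) equals
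\[
\|P_J(1_C\psi)\|_2^2\leq\|\psi\|_\infty^2\|P_J1_C\|_2^2.
\]
For $T\subset J$, let $f_T$ be the density, with respect to $\nu$, of the measure
\[
\bP(b\in\,\cdot\,,\ b\in C,\ J\setminus R=T).
\]
Then $\sum_Tf_T=1_C$, whence $1_C\leq\sum_T\sqrt{f_T}$. By positivity and the Cauchy--Schwarz inequality,
\[
\|P_J1_C\|_2^2\leq2^{|J|}\sum_{T\subset J}\|P_J\sqrt{f_T}\|_2^2\leq2^{|J|}\sum_{T\subset J}\|P_T\sqrt{f_T}\|_2^2.
\]
By (II), the function $f_T$ vanishes unless $\Phi_s\in W_o$ for all $s\in T$. So, for $z\in\bigoplus_{s\in T}Z_s$, the vectors $\pi(z)\sqrt{f_T}$ and $\sqrt{f_T}$ are orthogonal unless all coordinates of $z$ lie in $W_o$. Therefore
\[
\|P_T\sqrt{f_T}\|_2^2=\frac1{|Z|^{|T|}}\sum_z\langle\pi(z)\sqrt{f_T},\sqrt{f_T}\rangle\leq\Big(\frac2{|Z|}\Big)^{|T|}\bP(b\in C,\ J\setminus R=T).
\]
On the last event we have $O\in\mathcal E$ and $J\setminus T\subset R\setminus O$. Summing over $T$ gives (ii). \qed

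\section{Proof of Theorem \ref{thm:sws}}\label{sec:sws}

In this section $\Sigma=H$ and $W=L$. A step of the walk adds a uniform element of $L$ to the current lamp, makes a step of the simple random walk on $(H,S_o)$, and adds a uniform element to the new lamp. The three choices are independent.

Condition (II) holds with $W_o=0$ and with $R$ the range of the base walk. To check (I), fix $s\in H$ and $z\in Z$. On the event $\{b\in B_s\}$, add $z$ to the first switch performed at $s$. This transformation preserves the event and the measure $\bP$. It multiplies all late positions $X_n$ on the left by $z\delta_s$, and thus replaces $b$ by $(z\delta_s)b$. This proves (I).

We also note that $O\subset R$. Given the base walk, the points of $R$ belong to $R\setminus O$ independently, each with probability $1/|L/Z|$.

Set $\Delta=|S_o|+1$ and $\delta=1/(100\log\Delta)$, so that $V(\delta\log n)\leq n^{0.01}$. Paths and connected sets refer to the Cayley graph of $(H,S_o)$. Let $\gamma=(y_t)_{t\geq0}$ be an infinite path. We say that a time $t$ is \emph{$(n,\ell)$-bad} for $\gamma$ if there are times $s\leq t\leq s'$ with
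\[
s'-s>\ell\qand\dist(y_s,y_{s'})\leq\delta\log n.
\]
Let $\cC_k(x)$ consist of those $U\subset H$ for which there is an infinite path $\gamma$, with $y_0=x$ and with range $R_\gamma$, such that:
\begin{enumerate}
\item[(P1)] If $K$ is a finite connected set, $v\in K\cap R_\gamma$ and $|K|\geq k+\frac\delta2\log(1+\dist(x,v))$, then $|K\cap(U\triangle R_\gamma)|\leq|K|/3$.
\item[(P2)] If $n\geq k$ is a power of two and $\ell\in\{n^{0.1},n^{0.5}\}$, then at most $n^{1.02}\ell^{-1/2}$ times in $[0,n]$ are $(n,\ell)$-bad.
\end{enumerate}
The two bounds in (P2) are $n^{0.97}$ and $n^{0.77}$.

\begin{lemma}\label{lem:exist}
If $m_o$ is large enough and $\psi$ is as in Proposition \ref{prop:noise}, then $\bP_\psi$-almost surely $U\in\cC_k(o)$ for some $k$.
\end{lemma}

\begin{lemma}\label{lem:unique}
The sets $\cC_k(x)$ form a locator.
\end{lemma}

Theorem \ref{thm:sws} follows from these two lemmas and Theorem \ref{thm:crit}.

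\subsection{Proof of Lemma \ref{lem:exist}}
We show that the base walk satisfies (P1) and (P2) for all large $k$. By \eqref{eq:var}, a given time is $(n,\ell)$-bad with probability at most
\[
\sum_{m>\ell}(m+1)\,V(\delta\log n)\,Cm^{-5/2}\leq C'n^{0.01}\ell^{-1/2}.
\]
By Markov's inequality, the bound in (P2) fails for a given $n$ with probability at most a constant times $n^{-0.01}$. This is summable over the powers of two, so (P2) holds almost surely for all large $k$.

Set $\eps=6/m_o$. For $v\in H$ and finite $J\subset H$, Proposition \ref{prop:noise}(ii) and conditioning on the base walk give
\begin{align*}
\bP(v\in R,\ J\subset R\setminus O)&\leq G(o,v)\,\eps^{|J|},\\
\bP_\psi(v\in O,\ J\subset U\setminus O)&\leq\|\psi\|_\infty^2\,G(o,v)\,\eps^{|J|}.
\end{align*}
At most $\Delta^{2m}$ connected sets of size $m$ contain $v$, and each has $2^m$ subsets. Choose $m_o$ so large that $\theta:=2\Delta^2\eps^{1/20}\leq e^{-12/\delta}$. By \eqref{eq:occ},
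\[
\sum_{v\in H}G(o,v)\sum_{m\geq k_1+\frac\delta4\log(1+|v|)}\theta^m\leq\frac{\theta^{k_1}}{1-\theta}\sum_{v\in H}\frac{G(o,v)}{(1+|v|)^3}\to0\quad\textrm{as $k_1\to\infty$}.
\]
So, $\bP_\psi$-almost surely, there is a $k_1$ with the following property. If $K$ is finite and connected, $v\in K$ and $|K|\geq k_1+\frac\delta4\log(1+|v|)$, then
\begin{align}
v\in R&\implies|K\cap(R\setminus O)|\leq|K|/20,\label{eq:holes}\\
v\in O&\implies|K\cap(U\setminus O)|\leq|K|/20.\label{eq:extra}
\end{align}

By Proposition \ref{prop:noise}(i), we may take $k\geq\max(4k_1,10|O\setminus U|)$. Let $K$ and $v$ be as in (P1), and set $m=|K|$. Choose a connected set $K'\subset R$ of size $m$ which contains $v$. By \eqref{eq:holes}, it contains a point $v_1\in O$. Since $|v_1|\leq|v|+m$, we have
\[
k_1+\tfrac\delta4\log(1+|v_1|)\leq\tfrac m4+\tfrac m2+\tfrac m4=m.
\]
Thus \eqref{eq:extra} applies to $K\cup K'$, which has at most $2m$ points. Since $U\triangle R$ is contained in $(R\setminus O)\cup(U\setminus O)\cup(O\setminus U)$, we conclude that
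\[
|K\cap(U\triangle R)|\leq\frac m{20}+\frac m{10}+\frac m{10}\leq\frac m3.
\]
This is (P1). \qed

\subsection{Proof of Lemma \ref{lem:unique}}
Equivariance is clear. Suppose that $\gamma$ satisfies (P2), and let $n\geq k$ be a power of two. After time $n$, the path never comes within distance $\delta\log n$ of $y_0$, since otherwise all times in $[0,n]$ would be bad. So $\gamma$ visits each vertex finitely often, and $R_\gamma$ depends continuously on $\gamma$ on the compact set of paths from $x$ which satisfy (P2). The pairs $(U,\gamma)$ satisfying (P1) and (P2) thus form a compact set, whence $\cC_k(x)$ is closed.

We shall use (P2) through the following observation.

\begin{lemma}\label{lem:chain}
Let $\gamma$ satisfy {\rm(P2)}, and let $n$ and $\ell$ be as there. Let $s_0,\dots,s_m$ be times, with $m\geq1$ and not necessarily increasing, such that $\dist(y_{s_i},y_{s_{i+1}})\leq\delta\log n$ whenever $i<m$ and $s_i\leq n$. Suppose that $s_0\leq\beta\leq\min(s_m,n)$. Then, for every time $t\in[s_0,\beta]$ which is not $(n,\ell)$-bad, there is an $i<m$ with $s_i\in[t-\ell,t]$. In particular,
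\[
\beta-s_0\leq n^{1.02}\ell^{-1/2}+m(\ell+1).
\]
\end{lemma}

\begin{proof}
Take the largest $i<m$ with $s_i\leq t$. Then $s_i\leq t\leq s_{i+1}$, and since $t$ is not bad, we have $s_{i+1}-s_i\leq\ell$. The inequality follows by counting the times in $[s_0,\beta]$.
\end{proof}

Now let $U\in\cC_k(x)\cap\cC_k(x')$, with corresponding paths $\gamma=(y_t)$ and $\gamma'=(y'_t)$. We shall reach a contradiction when $D=\dist(x,x')$ is large in terms of $k$ and $\delta$. Set
\[
\Omega=R_\gamma\cap R_{\gamma'}\qand\lambda(v)=k+\tfrac\delta2\log\big(1+\dist(x,v)+\dist(x',v)\big).
\]

\smallskip
\noindent\emph{Step 1: both paths return to $\Omega$ after short distances.}
Every point of $R_\gamma\triangle R_{\gamma'}$ lies in $U\triangle R_\gamma$ or in $U\triangle R_{\gamma'}$. Suppose that $\Omega$ is empty. Let $K$ be the union of a geodesic from $x$ to $x'$ and a connected subset of $R_{\gamma'}$ of size $m\geq k$ which contains $x'$. Then (P1), for both paths, gives $m\leq\frac23(m+D)$, which is false for large $m$. So $\Omega\neq\emptyset$.

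It follows that every connected component $F$ of $R_\gamma\setminus\Omega$ or of $R_{\gamma'}\setminus\Omega$ is adjacent to a point of $\Omega$. We claim that $|F|<\lambda(v)$ for every such point $v$. Otherwise, we could form a connected set $K$ from $v$ and $j=\lceil\lambda(v)\rceil\geq3$ points of $F$, and (P1) would give the false inequality $j\leq\frac23(j+1)$.

Hence both paths visit infinitely many points of $\Omega$. If $v$ and $w$ are the positions of either path at two consecutive visits to $\Omega$, then
\begin{equation}\label{eq:gap}
\dist(v,w)\leq\min(\lambda(v),\lambda(w))+1.
\end{equation}

\smallskip
\noindent\emph{Step 2: the choice of scale.}
Let $p$ and $p'$ be the first times at which $\gamma$ and $\gamma'$ visit $\Omega$. By Step 1, we have $\dist(x,y_p)<\lambda(y_p)$ and $\dist(x',y'_{p'})<\lambda(y'_{p'})$. For large $D$, both distances are therefore at most $D/3$. Choose times $q$ and $q'$ with
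\[
y_q=y'_{p'}\qand y'_{q'}=y_p.
\]
By symmetry, we may assume that $q'\leq q$. Let $n$ be the power of two with $q\leq n<2q$, and set $\ell=n^{0.1}$. Since $n\geq q\geq D/2$, for large $D$ we have $n\geq k$ and
\begin{equation}\label{eq:scale}
\lambda(v)+1\leq\delta\log n\quad\textrm{whenever $\dist(x,v)\leq n$}.
\end{equation}
In particular, $\dist(y_0,y_p)\leq\delta\log n$. So either $p\leq\ell$, or all times in $[0,p]$ are $(n,\ell)$-bad for $\gamma$. As $p\leq q\leq n$, we get $p\leq n^{0.97}$ in both cases. By (P2), we can fix a time $t\in[q/2,q]$ which is not $(n,\ell)$-bad for $\gamma$. Note that $t>n/4$.

\smallskip
\noindent\emph{Step 3: the path $\gamma'$ passes near $y_t$ twice, at distant times.}
Follow $\gamma'$ backwards from time $q'$ to time $p'$. Label each of its visits to $\Omega$ by a time at which $\gamma$ is at the same point, starting with the label $p$ and ending with the label $q$. By \eqref{eq:gap} and \eqref{eq:scale}, Lemma \ref{lem:chain} applies to $\gamma$ and these labels. We find times $u_1\leq q'$ and $t_1\in[t-\ell,t]$ with $y'_{u_1}=y_{t_1}$. The part of the sequence from the label $p$ to the label $t_1$ has at most $q'-u_1$ steps, so the same lemma gives
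\[
t-\ell-p\leq n^{0.97}+(q'-u_1)(\ell+1).
\]
Hence, for large $D$,
\begin{equation}\label{eq:long}
q'-u_1\geq n^{0.9}/5.
\end{equation}
Next, follow $\gamma'$ forwards from time $q'$. The labels start with $p$ and are unbounded. By Lemma \ref{lem:chain}, there are times $u_2\geq q'$ and $t_2\in[t-\ell,t]$ with $y'_{u_2}=y_{t_2}$.

\smallskip
\noindent\emph{Step 4: a shortcut for $\gamma'$.}
Follow $\gamma$ from time $t_1$ to time $t_2$. Label its visits to $\Omega$ by times of $\gamma'$, starting with $u_1$ and ending with $u_2$. If $t_1=t_2$, we just take the two labels $u_1,u_2$. This sequence has at most $\ell$ steps, and all its points are within distance $n$ of $x$. By \eqref{eq:gap} and \eqref{eq:scale}, we can apply Lemma \ref{lem:chain} to $\gamma'$, with $\beta=q'\leq n$ and with $n^{0.5}$ in place of $\ell$. We get
\[
q'-u_1\leq n^{0.77}+n^{0.1}(n^{0.5}+1),
\]
which contradicts \eqref{eq:long} for large $D$. So $\{x:U\in\cC_k(x)\}$ has bounded diameter, and is finite. \qed

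\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

\subsection{The generating set}
Let $t_1,\dots,t_r\in H\setminus\{o\}$ generate $H$. We use the Cayley graph with edge set $H\times\{1,\dots,r\}$, where $(h,i)$ joins $h$ to $ht_i$; multiple edges are allowed. Let $M$ be a large power of two. Let $W$ be the elementary abelian $2$-group of order $4M^2$, let $Z<W$ have index two, and fix a non-zero $z_o\in Z$. We set
\[
I=\{1,\dots,r\}\times\{1,\dots,M\},\quad L=W^I\qand\Sigma=H\times I.
\]
We refer to the $M$ elements $(h,i,j)\in\Sigma$ as the \emph{slots} of the edge $(h,i)$. Let $S$ consist of the elements
\[
(w\delta_{(o,i,j)},\,t_i)\qand(z_o\delta_{(o,i,1)},\,t_i),\quad\textrm{for $w\in W\setminus Z$ and $(i,j)\in I$},
\]
and their inverses. These $2r(M|Z|+1)$ elements are distinct. The group which they generate contains $(w-z_o)\delta_{(o,i,1)}$ for all $w\notin Z$, hence the whole copy of $W$ at $(o,i,1)$, and hence $(0,t_i)$. It follows that $S$ generates $L\wr H$.

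At each step, the simple random walk crosses a uniformly chosen edge at its current position in $H$. With probability $1/(M|Z|+1)$ it adds $z_o$ to the first slot of this edge, and we then call the crossing \emph{silent}. Otherwise it \emph{selects} a uniform slot of the edge and adds to it a uniform element of $W\setminus Z$. The law of the sequence of crossed edges does not depend on $M$. Let $n_e$ be the total number of crossings of the edge $e$.

Let $R$ be the set of slots which are selected at least once. Then (II) holds with $W_o=\{0,z_o\}$, and $O$ is the set of slots which are selected an odd number of times. Condition (I) is checked as in Section \ref{sec:sws}, by adding $z\in Z$ to the element used at the first selection of a slot.

The following lemma replaces paths by thinner sets of edges, on which the numbers $n_e$ are under control.

\begin{lemma}\label{lem:trees}
There are a constant $K\geq1$, independent of $M$, and families $\cT_j(x)$ of sets of $2^j$ edges, for $j\geq0$ and $x\in H$, such that:
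\begin{enumerate}
\item[(i)] $\cT_j(hx)=h\cT_j(x)$ and $|\cT_j(x)|\leq K^{2^j}$.
\item[(ii)] If $2\cdot10^j\leq\dist(x,x')<2\cdot10^{j+1}$, then every path from $x$ which reaches distance $2\cdot10^j$ from $x$ contains a member of $\cT_j(x)\cap\cT_j(x')$.
\item[(iii)] If $J\subset T\in\cT_j(x)$, then $\bE\prod_{e\in J}(1+n_e^2)\leq2K^{|J|}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:poly} assuming Lemma \ref{lem:trees}}
For $U\subset\Sigma$, let $\Odd(U)$ be the set of edges with an odd number of slots in $U$. Let $\cC_k(x)$ consist of those $U$ for which there is a set $D$ of edges such that:
\begin{enumerate}
\item[(F1)] The only vertex of odd degree in $\Odd(U)\triangle D$ is $x$.
\item[(F2)] $|D\cap T|<|T|/2$ for all $j\geq k$ and $T\in\cT_j(x)$.
\end{enumerate}
These are closed conditions on $(U,D)$, so $\cC_k(x)$ is closed by compactness. Equivariance is clear.

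Suppose that $U\in\cC_k(x)\cap\cC_k(x')$, with corresponding sets $D$ and $D'$, and that $\dist(x,x')\geq2\cdot10^k$. The vertices of odd degree in $D\triangle D'$ are exactly $x$ and $x'$. So the component of $x$ in $D\triangle D'$ is infinite or contains $x'$. In both cases, Lemma \ref{lem:trees}(ii) gives $j\geq k$ and $T\in\cT_j(x)\cap\cT_j(x')$ with $T\subset D\cup D'$. This contradicts (F2). Hence the sets $\cC_k(x)$ form a locator.

Let $\psi$ be as in Proposition \ref{prop:noise}, and let $F$ be the set of edges $e$ for which $n_e$ is odd. By transience, $o$ is the only vertex of odd degree in $F$. So $D=\Odd(U)\triangle F$ satisfies (F1) with $x=o$.

Let $D_1$ be the set of edges with a silent crossing, and let $D_2$ be the set of edges with a slot in $U\setminus O$. If $e\notin D_1$, then the number of its slots in $O$ has the parity of $n_e$. By Proposition \ref{prop:noise}(i), the set $D\setminus(D_1\cup D_2)$ is therefore $\bP_\psi$-almost surely finite.

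Let $J\subset T\in\cT_j(o)$. Given the sequence of crossed edges, the choices made on different edges are independent. An edge $e$ lies in $D_1$ with conditional probability at most $n_e/M$. A slot of $e$ can only lie in $R\setminus O$ if it is selected at least twice, which has conditional probability at most $n_e^2/M^2$. We apply Proposition \ref{prop:noise}(ii) to each of the $M^{|J|}$ choices of one slot on every edge of $J$. Since $2/|Z|=M^{-2}$, Lemma \ref{lem:trees}(iii) gives
\begin{align*}
\bP(J\subset D_1)&\leq\bE\prod_{e\in J}\frac{n_e}M\leq2\Big(\frac KM\Big)^{|J|},\\
\bP_\psi(J\subset D_2)&\leq\|\psi\|_\infty^2\,(2M)^{|J|}\,\bE\prod_{e\in J}\frac{1+n_e^2}{M^2}\leq2\|\psi\|_\infty^2\Big(\frac{2K}M\Big)^{|J|}.
\end{align*}
Choose $M$ so large that $2K(2K/M)^{1/5}\leq1/2$. For $i=1,2$, a union bound over $T$ and $J$ shows that the event that some $T\in\cT_j(o)$ has more than $|T|/5$ edges in $D_i$ has probability at most $2\|\psi\|_\infty^2\,2^{-2^j}$, under $\bP$ and $\bP_\psi$ respectively. By the Borel--Cantelli lemma, $D$ satisfies (F2) for some $k$, $\bP_\psi$-almost surely. Theorem \ref{thm:crit} now applies. \qed

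\subsection{Proof of Lemma \ref{lem:trees}}
We adapt the construction in \cite{Rat}. Set $\ell_j=10^j$, and let $\Lambda_j\subset H$ be a maximal set of points at mutual distances at least $\ell_j$. Since $V(\rho)$ is comparable to a power of $\rho$, there is a $K_0$ such that, for all $j$, every ball of radius $21\ell_j$ contains at most $K_0$ points of $\Lambda_j$.

For $v\in H$, let $\cS_0(v)$ consist of the singletons $\{e\}$, where $e$ has an endpoint within distance one of $v$. For $j\geq1$, let $\cS_j(v)$ consist of the unions $T_1\cup T_2$, where
\[
T_i\in\cS_{j-1}(v_i),\quad v_i\in\Lambda_{j-1},\quad\dist(v,v_i)\leq21\ell_{j-1}\qand\dist(v_1,v_2)\geq8\ell_{j-1}.
\]
By induction, all endpoints of the edges of a member of $\cS_j(v)$ lie within distance $3\ell_j$ of $v$. So $T_1$ and $T_2$ are at distance at least $2\ell_{j-1}$ from each other, and the members of $\cS_j(v)$ have $2^j$ edges. We define
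\[
\cT_j(x)=\bigcup_{\dist(x,h)\leq2\ell_{j+1}}h\,\cS_j(o).
\]

\smallskip
\noindent\emph{Proof of} (i). Equivariance is immediate. The numbers $N_j=\sup_v|\cS_j(v)|$ satisfy $N_j\leq K_0^2N_{j-1}^2$, whence $N_j\leq(K_0^2N_0)^{2^j}$. Since $V(2\ell_{j+1})$ is at most exponential in $j$, the bound follows.

\smallskip
\noindent\emph{Proof of} (ii). We claim that a path which has a vertex within distance $\ell_j$ of $v$, and a vertex at distance at least $2\ell_j$ from $v$, contains a member of $\cS_j(v)$. This is clear for $j=0$. For $j\geq1$, the path has vertices $u_1$ and $u_2$ at distances exactly $\ell_j$ and $2\ell_j$ from $v$. Choose $v_i\in\Lambda_{j-1}$ within distance $\ell_{j-1}$ of $u_i$. Then $\dist(v,v_i)\leq21\ell_{j-1}$ and $\dist(v_1,v_2)\geq8\ell_{j-1}$, and the induction hypothesis applies at both $v_1$ and $v_2$. This proves the claim. Translating by $x^{-1}$, we see that the path in (ii) contains a member of $x\,\cS_j(o)\subset\cT_j(x)\cap\cT_j(x')$.

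\smallskip
\noindent\emph{Proof of} (iii). Let $V_T$ be the set of endpoints of the edges in $T$, and let $u$ be an endpoint of $e\in T$. By construction, $T\setminus\{e\}$ splits into sets of $2^i$ edges at distance at least $2\ell_i$ from $u$, one for each $0\leq i<j$. By \eqref{eq:green},
\[
\sum_{u'\in V_T}G(u,u')\leq2C+C\sum_{i\geq0}2^{i+1}10^{-i/2}=:K_1<\infty.
\]
Let $N_T$ be the number of visits of the base walk to $V_T$. By the strong Markov property, $\bE N_T\leq K_1$, and more generally $\bE\binom{N_T}m\leq K_1^m$ for all $m\geq0$. With $\alpha=1+1/(2K_1)$, the binomial theorem gives $\bE\,\alpha^{N_T}\leq2$. We may enlarge $K$ so that $1+n^2\leq K\alpha^n$ for all $n\geq0$. Since $\sum_{e\in J}n_e\leq N_T$, this proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BM} U. Bader and R. Muchnik, \emph{Boundary unitary representations -- irreducibility and rigidity}, J. Mod. Dyn. \textbf{5} (2011), 49--69.

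\bibitem{BP} N. Berger and Y. Peres, \emph{Detecting the trail of a random walker in a random scenery}, Electron. J. Probab. \textbf{18} (2013).

\bibitem{BHO1} M. Bj\"orklund, Y. Hartman and H. Oppelmayer, \emph{Kud\=o-continuity of entropy functionals}, arXiv preprint (2020).

\bibitem{BHO2} M. Bj\"orklund, Y. Hartman and H. Oppelmayer, \emph{Random walks on dense subgroups of locally compact groups}, arXiv:2006.15705.

\bibitem{Bou} K. Boucher, \emph{Random walks in negative curvature and boundary representations}, arXiv:2001.03932.

\bibitem{BoMa} A. Boyer and D. Mayeda, \emph{Equidistribution, ergodicity and irreducibility associated with Gibbs measures}, arXiv:1601.02275.

\bibitem{CS} M. Cowling and T. Steger, \emph{The irreducibility of restrictions of unitary representations to lattices}, J. Reine Angew. Math. \textbf{420} (1991), 85--98.

\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl and J. Preskill, \emph{Topological quantum memory}, J. Math. Phys. \textbf{43} (2002), 4452--4505.

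\bibitem{Ers} A. Erschler, \emph{Poisson--Furstenberg boundary of random walks on wreath products and free metabelian groups}, Comment. Math. Helv. \textbf{86} (2011), 113--143.

\bibitem{FP} A. Fig\`a-Talamanca and M. A. Picardello, \emph{Spherical functions and harmonic analysis on free groups}, J. Funct. Anal. \textbf{47} (1982), 281--304.

\bibitem{Gar} \L. Garncarek, \emph{Boundary representations of hyperbolic groups}, arXiv:1404.0903.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Law} G. F. Lawler, \emph{Intersections of random walks}, Birkh\"auser, 1991.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Poisson boundaries of lamplighter groups: proof of the Kaimanovich--Vershik conjecture}, J. Eur. Math. Soc. \textbf{23} (2021), 1133--1160.

\bibitem{LPSZ} R. Lyons, Y. Peres, X. Sun and T. Zheng, \emph{Occupation measure of random walks and wired spanning forests in balls of Cayley graphs}, Ann. Fac. Sci. Toulouse Math. \textbf{29} (2020), 97--109.

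\bibitem{Mac} G. W. Mackey, \emph{Imprimitivity for representations of locally compact groups I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 537--545.

\bibitem{Rat} B. R\'ath, \emph{A short proof of the phase transition for the vacant set of random interlacements}, Electron. Commun. Probab. \textbf{20} (2015).

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\bibitem{Woe} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
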